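\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\UU}{\mathbb U}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Qc}{\mathbb Q^{\mathrm c}}
\newcommand{\kc}{k^{\mathrm c}}
\newcommand{\Kc}{K^{\mathrm c}}
\newcommand{\LL}{\mathscr L}
\newcommand{\eps}{\varepsilon}
\newcommand{\inv}{^{-1}}
\newcommand{\house}[1]{{\overline{\lvert #1\rvert}}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}

\title[An elementary proof of Chen's avoidance theorem]
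{An elementary proof of Chen's theorem on avoiding
algebraic integers of bounded house}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\kc$ be the cyclotomic closure of a number field $k$.
Chen proved that if $h\in\kc(x)$ sends infinitely many points of $\kc$
to algebraic integers of house at most $A$, then some composite
$h\circ S$ is a Laurent polynomial with $O_{k,\eps}(A^{2+\eps})$ terms,
where $\deg S\le2$ if $\deg h$ is large.
We give a short, self-contained proof based on a mean square,
the pigeonhole principle and Cramer's rule.
It improves the bound to $O_k(A^2)$.
We also recover the explicit forms of the theorem
and its application to orbits.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Avoidance over cyclotomic closures}
Throughout, $k\subseteq\CC$ is a number field, $\mu_n$ is the group of
$n$th roots of unity, $\UU=\bigcup_n\mu_n$, and $\kc=k(\UU)$.
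The $n$th iterate of a rational function $h$ is written $h^n$.
Our terminology comes from \cite{chen}.

\begin{definition}
Let $P\subseteq\CC$. A function $h\in\kc(x)$ is \emph{$P$-avoiding}
if only finitely many $\alpha\in\kc$ satisfy $h(\alpha)\in P$.
It is \emph{strongly $P$-avoiding} if only finitely many $\alpha\in\kc$
satisfy $h^n(\alpha)\in P$ for some $n\ge1$.
\end{definition}

\begin{definition}
The largest modulus of a conjugate of an algebraic number $\alpha$ is its
\emph{house} $\house{\alpha}$. The algebraic integers with
$\house{\alpha}\le A$ form the set $P_A$.
\end{definition}

Dvornicich and Zannier \cite{dz} gave a criterion for $\UU$-avoidance,
and Ostafe \cite{ostafe} gave one for strong $\UU$-avoidance.
Chen \cite{chen} treated all the sets $P_A$.
His proof draws on four substantial results:
Loxton's theorem \cite{loxton}, the torsion points theorem for tori,
the cyclotomic Hilbert irreducibility theorem \cite[Theorem 1]{dz},
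and the theorem of Fuchs and Zannier \cite{fz}
on composite rational functions with few terms.
Our aim is to prove his main theorem without any of them.

\subsection{Summary of results}
The following is \cite[Theorem 1.3]{chen},
with $A^2$ in place of $A^{2+\eps}$.

\begin{theorem}\label{thm:main}
Let $A\ge1$, and suppose that $h\in\kc(x)$ is not $P_A$-avoiding.
\begin{itemize}
\item There is a nonconstant $S\in\kc(x)$ for which $h\circ S$
is a Laurent polynomial with $O_k(A^2)$ terms.
\item If $\deg h$ is large enough in terms of $k$ and $A$,
there is such an $S$ of degree at most $2$.
\end{itemize}
\end{theorem}

\begin{corollary}[{\cite[Corollary 1.4]{chen}}]\label{cor:poles}
A function in $\kc(x)$ with three or more distinct poles
is $P_A$-avoiding for every $A\ge1$.
\end{corollary}

The idea is to obtain $S$ from a single solution of $h(\alpha)\in P_A$.
We express the solution by Laurent polynomials in one root of unity $\zeta$,
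with exponents much smaller than the degree of $\zeta$ over the field of
coefficients. The equation then remains true when $\zeta$ is replaced by a
variable. If the resulting functions were constant, the solution could be
written with roots of unity of smaller order, and we exclude this by taking
the order minimal at the outset.

Call $h$ \emph{special} if it is conjugate under $\PGL_2(\kc)$ to
$\pm x^D$ or $\pm T_D$, where $T_D(\cos\theta)=\cos D\theta$.
The same lemmas give Chen's result on orbits.
(The map $-T_D$ is not listed in \cite{chen}.
It has to be included, as it is in \cite{foz}; see Remark~\ref{rem:sign}.)

\begin{theorem}[{\cite[Theorem 1.5]{chen}}]\label{thm:strong}
Let $A\ge1$ and $h=p/q$, with $p,q\in k[x]$ and $\deg p>\deg q+1$.
If $h$ is $P_A$-avoiding and not special, then it is strongly $P_A$-avoiding.
\end{theorem}

Several ingredients are borrowed.
Expanding $\alpha$, and not only $h(\alpha)$, in roots of unity is an idea of
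Dvornicich and Zannier \cite{dz}. They combine Loxton's theorem with the
torsion points theorem, as do Ji, Xie and Zhang \cite{jxz} in higher dimension.
The mean square identity in Lemma~\ref{lem:short} is due to
Cassels \cite{cassels}. Lemma~\ref{lem:lift} is a variant of the pigeonhole
argument of Schmidt \cite{schmidt}, who joins it to a structure theorem for
subvarieties of tori to reprove the torsion points theorem.
Our contribution is to make that argument uniform over cyclotomic base fields,
so that one prime at a time suffices and Loxton's theorem is not needed,
and to replace the geometry by a minimal choice.

Lemma~\ref{lem:comp} is, up to the constant, a theorem of
Zannier \cite{zannier}; see also \cite[Theorem 2]{fz}.
We keep his plan, which combines a vanishing sum in a function field with
Haj\'os's bound on multiple roots.
The use of a Wronskian comes from Brownawell and Masser \cite{bm}.
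With a suitable derivation, however, Cramer's rule does the work of
their theorem, and no genus has to be estimated.

\subsection{Outline}
Section~\ref{sec:statement} states Theorem~\ref{thm:main} in a more
precise form. Section~\ref{sec:background} proves the lemmas.
The results on $P_A$-avoidance are deduced in Section~\ref{sec:proof},
and Theorem~\ref{thm:strong} in Section~\ref{sec:orbits}.

\section{Precise statement of results on $P_A$-avoidance}
\label{sec:statement}
Chen's explicit statements are phrased in terms of the data supplied by the
next theorem. We recall it so as to recover those statements exactly.
It is not used for Theorem~\ref{thm:main}, Corollary~\ref{cor:poles}
or Theorem~\ref{thm:strong}.

\begin{theorem}[{Loxton \cite{loxton}; \cite[Theorem L]{dz}}]
\label{thm:loxton}
There is a function $\LL\colon\RR_+\to\RR_+$, and for each $k$ there are
$B>0$ and a finite set $E\subseteq k$, such that for all $A\ge1$
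every element of $P_A\cap\kc$ is a sum of at most $\LL(AB)$ terms $e\xi$
with $e\in E$ and $\xi\in\UU$.
\end{theorem}

\begin{definition}
Fix any such $\LL$, $B$, $E$. An \emph{$A$-short witness} for $h$ is a
composite $h\circ S$, with $S\in\kc(x)$ nonconstant, of the form
\[ h(S(x))=\sum_{i=1}^d e_i\beta_ix^{n_i},\qquad
e_i\in E,\quad \beta_i\in\UU,\quad n_i\in\ZZ,\quad d\le\LL(AB). \]
\end{definition}

\begin{theorem}\label{thm:exist}
Let $A\ge1$, and let $h\in\kc(x)$ be nonconstant and not $P_A$-avoiding. Then
\begin{itemize}
\item[(a)] $h\circ S$ is a Laurent polynomial with $O_k(A^2)$ terms
for some nonconstant $S\in\kc(x)$;
\item[(b)] $h$ has an $A$-short witness.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:degree}
Let $h,S\in\kc(x)$ be nonconstant. If $h\circ S$ is a Laurent polynomial
with at most $d$ terms and $\deg h\ge4d^2$, then $S(x)=S_0(x^n)$ for some
$n\ge1$ and some $S_0\in\kc(x)$ of degree at most $2$.
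The Laurent polynomial $h\circ S_0$ has as many terms as $h\circ S$,
and is an $A$-short witness if $h\circ S$ is one.
\end{theorem}

Theorem~\ref{thm:main} is trivial for constant $h$, and otherwise follows
from Theorems \ref{thm:exist}(a) and~\ref{thm:degree}.

\begin{remark}
Theorem~\ref{thm:exist}(b) is \cite[Theorem 2.5]{chen}.
With Theorem~\ref{thm:degree}, it gives an $A$-short witness with
$\deg S\le2$ whenever $\deg h\ge4\LL(AB)^2$.
This contains \cite[Theorem 2.7]{chen}, which assumes
$\deg h>2016\cdot5^{\LL(AB)+1}$, or $\deg h>(2\LL(AB)+1)^2$
when $h$ is a polynomial.
\end{remark}

\section{Background}
\label{sec:background}

\subsection{Tools from cyclotomic fields}

\begin{lemma}\label{lem:short}
Let $N>1$ be a power of a prime $p$, and let $M$ be prime to $N$.
Every $\alpha\in\ZZ[\mu_{MN}]$ is a $\ZZ[\mu_M]$-linear combination of
at most $2\house{\alpha}^2$ elements of $\mu_N$.
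\end{lemma}

\begin{proof}
Write $\alpha=\sum_{\xi\in\mu_N}c_\xi\xi$ with $c_\xi\in\ZZ[\mu_M]$.
Each coset of $\mu_p$ in $\mu_N$ sums to zero. After subtracting a constant
from the coefficients on each coset, we may therefore assume that $0$ is a most
frequent coefficient there. If a coset has $j$ nonzero coefficients, each of
its $p$ coefficients then differs from at least $j$ others.
So if $d$ coefficients are nonzero in all, at least $pd$ ordered pairs
$\xi\sim\eta$ have $c_\xi\ne c_\eta$.
Here $\xi\sim\eta$ means that $\xi/\eta$ has order $p$.

Let $\av{c}$ be the mean of the conjugates of $c$.
For $c\in\QQ(\mu_M)$ and $\xi\in\mu_N$ we have $\av{c\xi}=\av{c}\av{\xi}$,
and $\av{\xi}$ is $1$, $-1/(p-1)$ or $0$ according as the order of $\xi$
is $1$, $p$ or larger. Hence
\[ \av{|\alpha|^2}
=\sum_\xi\av{|c_\xi|^2}-\frac1{p-1}\sum_{\xi\sim\eta}\av{c_\xi\bar c_\eta}
=\frac1{2(p-1)}\sum_{\xi\sim\eta}\av{|c_\xi-c_\eta|^2}. \]
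For a nonzero cyclotomic integer $c$, the conjugates of $|c|^2$ are the
squared moduli of the conjugates of $c$, and their product is a positive
integer. Thus $1\le\av{|c|^2}\le\house{c}^2$, the first inequality by AM--GM.
It follows that $\house{\alpha}^2\ge d/2$.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $K$ be a number field, let $m,\Delta\ge1$, and let $N$ be large enough
in terms of $K$, $m$, $\Delta$. Let $M$ be prime to $N$, and let
$G\in K(\mu_M)[X_1,\dots,X_m]$ have total degree at most $\Delta$ and
vanish at $(\xi_1,\dots,\xi_m)\in\mu_N^m$.
Then there are $t<N$, $\beta_j\in\mu_t$, $n_j\in\ZZ$ and $\zeta\in\UU$
such that $\xi_j=\beta_j\zeta^{n_j}$ for all $j$ and
\[ G(\beta_1x^{n_1},\dots,\beta_mx^{n_m})=0\quad\text{identically in }x. \]
\end{lemma}

\begin{proof}
Write $\xi_j=\exp(2\pi ia_j/N)$. Let $Q$ be the largest integer with $Q^m<N$,
so that $2Q\ge N^{1/m}$. Dirichlet's pigeonhole argument gives integers $b_j$
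and $1\le t\le Q^m$ with $|ta_j/N-b_j|\le1/Q$ for all $j$. Put
\[ n_j=ta_j-Nb_j,\qquad \beta_j=\exp(2\pi ib_j/t),\qquad
\zeta=\exp(2\pi i/(tN)). \]
Then $\xi_j=\beta_j\zeta^{n_j}$ and $|n_j|\le2N^{1-1/m}$.
The Laurent polynomial in the statement has coefficients in $L=K(\mu_{tM})$
and vanishes at $\zeta$. If it is nonzero, then
$[L(\zeta):L]\le4\Delta N^{1-1/m}$. But $L(\zeta)=K(\mu_{tMN})$, so
\[ [L(\zeta):L]\ge\frac{\varphi(tMN)}{[K:\QQ]\,\varphi(tM)}
\ge\frac{\varphi(N)}{[K:\QQ]}. \]
These bounds conflict for large $N$, since $\varphi(N)/N^{1-1/m}\to\infty$.
\end{proof}

\subsection{Compositions with few terms}

\begin{lemma}\label{lem:comp}
Let $g\in\CC[x]$ and $S\in\CC[x,x\inv]$ be nonconstant.
If $g\circ S$ has at most $\ell$ terms and $D=\deg g\ge4\ell^2$,
then $S=ax^n+b+cx^{-n}$ for some $a,b,c\in\CC$ and $n\ge1$.
\end{lemma}

\begin{proof}
Replacing $x$ by $x\inv$ if necessary, assume that the exponents of $S$ lie
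in $[-n,n]$ and include $n$. Write $\nu(x_0)$ for the local degree of
$S\colon\PP^1\to\PP^1$ at $x_0$, so that $\nu(0)\le\nu(\infty)=n$.

It suffices to show that every conjugate $y$ of $x$ over $\CC(S)$ has the form
$cx^{\pm1}$. Indeed, $\CC(x)/\CC(S)$ is then Galois, and the stabilizer of
$\infty$ is a group of $\nu(\infty)=n$ maps $x\mapsto cx$.
So $S$ is invariant under $\mu_n$, and its exponents lie in $\{-n,0,n\}$.

Fix such a $y$, and work on the compact Riemann surface with function field
$\CC(x,y)$. The degree of a function on it is its number of poles,
counted with multiplicity. Putting $s=S(x)=S(y)$, we have
$\deg x=\deg y$ and $\deg s\le2n\deg x$.

\smallskip
\emph{Step 1: a relation with large exponents.}
The equation $g(S(x))=g(S(y))$ expresses $u_0=x^{nD}$ as a linear combination
of its other terms. Discarding linearly dependent terms, we get
\begin{equation}\label{eq:relation}
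u_0=u_1+\dots+u_r,\qquad r\le2\ell-1,
\end{equation}
where $u_1,\dots,u_r$ are constant multiples of those terms and are linearly
independent over $\CC$.

Let $T(x)=xS'(x)$. The derivation $\delta=xT(y)\,d/dx$ satisfies
$\delta x=xT(y)$ and $\delta y=yT(x)$.
Let $R_j$ be the $\CC$-span of the products of $j$ monomials
occurring in $S(x)$ or $S(y)$.
Since $\delta$ multiplies each monomial $x^ay^b$ by an element of $R_1$,
we have $\delta^ju_i/u_i\in R_j$. Now consider the linear system
\[ \sum_{i=1}^r\frac{\delta^ju_i}{u_i}\cdot\frac{u_i}{u_0}
=\frac{\delta^ju_0}{u_0}\qquad(0\le j<r). \]
Its determinant is the Wronskian of $u_1,\dots,u_r$ divided by
$u_1\cdots u_r$, which is nonzero. By Cramer's rule, every ratio
$u_i/u_{i'}$ with $0\le i,i'\le r$ is a quotient of two elements of
$R_{r(r-1)/2}$. The polar divisor of an element of $R_j$ is at most
$j$ times that of $s$. Therefore
\[ \deg(u_i/u_{i'})\le\tfrac12r(r-1)\deg s\le w\deg x,
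\qquad\text{where } w=r(r-1)n. \]
So the exponents of $x$ in \eqref{eq:relation} differ from one another by
at most $w$, and so do the exponents of $y$.
Note that $nD-w>\ell n$, because $D\ge4\ell^2$.

Separate the variables in \eqref{eq:relation}. One side is a polynomial $U(x)$
of degree $nD$ with at most $\ell$ terms. Since $\deg x=\deg y$, the other side
has degree $nD$ as a rational function of $y$. Its exponents cannot take both
signs, for its degree would then be at most $w$.
Thus, with $z=y$ or $z=y\inv$,
\[ U(x)=V(z), \]
where $U$ and $V$ are polynomials of degree $nD$
all of whose exponents exceed $\ell n$.

\smallskip
\emph{Step 2: the function $x/z$ has no poles.}
By the last equation, $x$ and $z$ have the same poles with the same orders.
It remains to examine a zero of $z$. Let $v$ be the order of vanishing there,
and let $x_0\in\CC$ and $y_0\in\{0,\infty\}$ be the values of $x$ and $y$.
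Computing the local degree of $s$ in two ways gives
\begin{equation}\label{eq:local}
\nu(x_0)\,v(x-x_0)=\nu(y_0)\,v(z).
\end{equation}
In particular $v(x-x_0)\le n\,v(z)$, and so
\[ v(U(x))=v(V(z))>\ell n\,v(z)\ge\ell\,v(x-x_0). \]
Hence $x_0$ is a root of $U$ of multiplicity greater than $\ell$.
The equations $(x\,d/dx)^jU(x_0)=0$ for $0\le j<\ell$ form a Vandermonde
system in the terms of $U(x_0)$, so each term vanishes and $x_0=0$.
As $\nu(0)\le\nu(y_0)$, equation \eqref{eq:local} now gives $v(x)\ge v(z)$.
Thus $x/z$ has no poles and is constant, that is, $y=cx^{\pm1}$.
\end{proof}

\subsection{Bounds on backward orbits}
The last lemma is the standard escape estimate used in \cite{ostafe,chen}.
It is needed only for Theorem~\ref{thm:strong}.

\begin{lemma}\label{lem:escape}
Let $A\ge1$ and $h=p/q$, with $p,q\in k[x]$ and $\deg p>\deg q+1$.
There are an integer $C\ge1$ and a real $A'\ge1$ such that
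$C\alpha\in P_{A'}$ whenever $h^n(\alpha)\in P_A$ for some $n\ge0$.
\end{lemma}

\begin{proof}
For each place $v$ of $k$, the degree condition gives $R_v\ge1$ such that
$|\alpha|_v>R_v$ implies $|h(\alpha)|_v>|\alpha|_v$,
for every extension of $v$ to $\overline{\QQ}$.
We take $R_v\ge A$ at the infinite places. We can take $R_v=1$ at the
finite places where the nonzero coefficients of $p$ and $q$ are units.
If the orbit of $\alpha$ meets $P_A$, then $|\alpha|_v\le R_v$ everywhere,
which bounds both the denominator and the house of $\alpha$.
\end{proof}

\section{Proof of the results on $P_A$-avoidance}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Write $h=p/q$, where $p,q\in\kc[x]$ are coprime and have algebraic integer
coefficients. Let $D=\deg h$, and let $c(Y)\ne0$ be the coefficient of $X^D$
in $p(X)-Yq(X)$. The identity
\[ F(Y,c(Y)X)=c(Y)^{D-1}\bigl(p(X)-Yq(X)\bigr) \]
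defines a polynomial $F(Y,Z)$ that is monic in $Z$ and has algebraic integer
coefficients. If $\alpha\in\kc$ and $\gamma=h(\alpha)\in P_A$, then
$z=c(\gamma)\alpha$ satisfies $F(\gamma,z)=0$.
Hence $z\in P_{A'}\cap\kc$, with $A'$ depending only on $F$ and $A$.
By hypothesis there are infinitely many such pairs $(\gamma,z)$.

Let $K\subseteq\kc$ be a fixed number field containing the coefficients of $F$.
We shall write the pairs in the form
\begin{equation}\label{eq:rep}
\gamma=\sum_{i\le d}e_i\xi_i,\qquad z=\sum_{d<i\le m}e_i\xi_i,
\qquad e_i\in K(\mu_M),\quad\xi_i\in\mu_N,
\end{equation}
with $M$ prime to $N$, with $m$ bounded, and with $N$ unbounded.
Granting this, take a pair with $N$ large and apply Lemma~\ref{lem:lift} to
$F\bigl(\sum_{i\le d}e_iX_i,\sum_{i>d}e_iX_i\bigr)$. We obtain
\[ f(x)=\sum_{i\le d}e_i\beta_ix^{n_i},\qquad
g(x)=\sum_{d<i\le m}e_i\beta_ix^{n_i} \]
with $F(f,g)=0$, $f(\zeta)=\gamma$ and $g(\zeta)=z$.

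If $f$ is nonconstant, then $S=g/c(f)\in\kc(x)$ satisfies $p(S)=fq(S)$.
So $h\circ S=f$, which has at most $d$ terms, and $S$ is nonconstant.
If $f$ is constant, then so is $g$, because $F$ is monic in $Z$.
Setting $x=1$ then shows that
\begin{equation}\label{eq:lower}
\gamma=\sum_{i\le d}e_i\beta_i,\qquad z=\sum_{d<i\le m}e_i\beta_i,
\qquad\beta_i\in\mu_t,\quad t<N.
\end{equation}
It remains to choose \eqref{eq:rep} so that \eqref{eq:lower} is impossible.

\smallskip
(a) Fix a basis $(\omega_j)$ of the finite extension $\kc/\Qc$ whose trace-dual
basis $(\omega_j^*)$ consists of algebraic integers, and take $K$ to contain
the $\omega_j$. The coordinates $\Tr(\omega_j^*\gamma)$ and
$\Tr(\omega_j^*z)$ are cyclotomic integers, of house $O_k(A)$ and $O_k(A')$
respectively. For each pair, let $n$ be least such that all these coordinates
lie in $\ZZ[\mu_n]$. Write $n=MN$, where $N$ is the largest prime power
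dividing $n$. Since $\ZZ[\mu_n]$ has only finitely many elements of bounded
house, $n$ is unbounded, and hence so is $N$.
Applying Lemma~\ref{lem:short} to each coordinate gives \eqref{eq:rep} with
$d=O_k(A^2)$, with $m$ bounded, and with each $e_i$ in some
$\omega_j\ZZ[\mu_M]$. Now \eqref{eq:lower} would put all the coordinates in
$\ZZ[\mu_{tM}]$, although $tM<n$.

\smallskip
(b) Take $K\supseteq E$ and $M=1$. Theorem~\ref{thm:loxton} gives
\eqref{eq:rep} with $e_i\in E$, $d\le\LL(AB)$ and $m-d\le\LL(A'B)$.
For each pair, choose such a representation with $N$ least.
This excludes \eqref{eq:lower}. Each $N$ serves only finitely many pairs,
so $N$ is unbounded, and $f$ is an $A$-short witness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree} and Corollary~\ref{cor:poles}]
Suppose that $h\circ S$ is a Laurent polynomial, with $h$ and $S$ nonconstant.
Since $S$ is surjective on $\PP^1(\CC)$, the poles of $h$ are among
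$S(0),S(\infty)\in\PP^1(\kc)$.
With Theorem~\ref{thm:exist}(a), this proves the corollary.

For the theorem, replace $(h,S)$ by $(h\circ\lambda\inv,\lambda\circ S)$ with
$\lambda\in\PGL_2(\kc)$, so that the set of poles of $h$ is $\{0,\infty\}$ or
$\{\infty\}$. In the first case $S$ has no zero or pole in $\CC^\times$,
so it is a monomial. In the second, $h$ is a polynomial, $S$ is a Laurent
polynomial, and Lemma~\ref{lem:comp} applies.
Either way $S(x)=S_0(x^n)$ with $\deg S_0\le2$, and $h\circ S_0$ arises from
$h\circ S$ by dividing the exponents by $n$.
In a witness, the summands with $n\nmid n_i$ add up to zero and can be dropped.
\end{proof}

\section{Proof of the result on strong $P_A$-avoidance}
\label{sec:orbits}
The opening reduction below is Chen's. The Kummer argument at the end is the
usual one from the proof of Schinzel's theorem on abelian binomials;
for its conclusion, compare \cite[Lemma 3.3]{foz}.

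\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Suppose that $h$ is $P_A$-avoiding but not strongly so,
and let $D=\deg h\ge2$. The set $h(\kc)\cap P_A$ is finite,
so it has an element $\gamma$ for which
\[ X=\{\alpha\in\kc:h^n(\alpha)=\gamma\text{ for some }n\ge0\} \]
is infinite. Every iterate $h^N$ maps all but finitely many points of $X$
into $X$. By Lemma~\ref{lem:escape}, none of the functions $Ch^N$ is
$P_{A'}$-avoiding. Theorem~\ref{thm:exist}(a) therefore gives a nonconstant $S$
such that $h^N\circ S$ is a Laurent polynomial with at most $\ell$ terms,
where $\ell$ does not depend on $N$. Fix $N$ with $D^{N-3}\ge4\ell^2$.

If $h$ had a finite pole $\eta$, then $\infty$, $\eta$ and a preimage of $\eta$
would be three poles of $h^N$, contrary to Corollary~\ref{cor:poles}.
So $h$ is a polynomial and $S$ is a Laurent polynomial.
Apply Lemma~\ref{lem:comp} to $h^{N-j}\circ(h^j\circ S)$ for $0\le j\le3$.
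This gives $L_j=a_jx+b_j+c_jx\inv$, with $a_j\ne0$, such that
\[ h(L_j(x))=L_{j+1}(x^D)\qquad(j=0,1,2). \]
Conjugate $h$ by a translation over $k$, moving $X$, $\gamma$ and the $b_j$
with it, so that $h=h_Dx^D+h_{D-2}x^{D-2}+\cdots$.
The coefficients of $x^{D-1}$ show that $b_0=b_1=b_2=0$.
Those of $x^{D-2}$ then show that $a_0c_0=a_1c_1=-h_{D-2}/(Dh_D)$.
If this number is $0$, then $h$ is a monomial.
If it is $\rho^2\ne0$, rescaling $x$ gives
$h(\rho(x+x\inv))=ax^D+cx^{-D}$ with $ac=\rho^2$, and $a=c$ by symmetry.
In both cases there is an algebraic $\rho\ne0$ with
\[ h(\rho\,\psi(x))=\pm\rho\,\psi(x^D),\qquad
\psi(x)=x\ \text{ or }\ \psi(x)=x+x\inv. \]
Thus $h$ is special, provided that $\rho\in\kc$.

Write $\gamma=\rho\,\psi(w)$, where $w\ne0$ because $X$ is infinite.
For infinitely many $n$, the set $X$ contains a nonzero point
$\alpha=\rho\,\psi(u)$ with $u^{D^n}=\pm w$.
If $w\in\UU$, then $u\in\UU$ and $\rho=\alpha/\psi(u)\in\kc$, as required.

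Suppose that $w\notin\UU$, and let $K=k(\rho,w)$. Then $u\in\Kc$, since
$\psi(u)\in\Kc$ and no automorphism fixing $w$ can invert $u$.
The group $\Gal(\Kc/K)$ is open in $\widehat{\ZZ}^\times$.
So it has an element $\sigma$ acting on every $\mu_{D^n}$ by $\xi\mapsto\xi^e$,
for a fixed integer $e>1$. Each element of this group commutes with $\sigma$
and multiplies $u$ by an element of $\mu_{D^n}$, so it fixes $u^e/\sigma(u)$.
Hence $w^{2(e-1)}=(u^e/\sigma(u))^{2D^n}$ is a $D^n$th power in the number
field $K$ for infinitely many $n$. This forces $w\in\UU$, a contradiction.
\end{proof}

\begin{remark}\label{rem:sign}
Take $k=\QQ$ and $h=3x-x^3$, a conjugate of $-T_3$.
If $h$ were not $P_1$-avoiding, the proof of Theorem~\ref{thm:exist}(b)
would apply with $d=1$, because $P_1=\UU\cup\{0\}$.
It would make $h\circ S$ a monomial, which is impossible as $h$ has three zeros.
However, $h^n(u+u\inv)=\pm1$ for $u$ of order $3^{n+1}$,
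so $h$ is not strongly $P_1$-avoiding.
The multipliers at its fixed points are $0,3,-3,-3$,
so $h$ is conjugate to neither $\pm x^3$ nor $T_3$.
\end{remark}

\end{document}
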